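\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}

\begin{document}

\title{Choral Multiplets, Dipole Equation and Multipole States of Confined Massive Ghost in Quadratic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which asymptotic fields are needed to confine the massive ghost of quadratic gravity by the BRST quartet mechanism in the de Donder gauge. Oda has recently described the confined ghost by one spin-$2$ quartet of $20$ states. First, we show that under the assumptions of that proposal the BRST charge is one of $32$ unbroken supercharges, so that this quartet cannot occur alone. Next, we classify the admissible multiplets with ghost numbers $0,\pm1$, and prove for arbitrary ghost numbers that unitary confinement needs at least $48$ states. The multiplet attaining this bound is unique, and symmetry alone implies its dipole equation. With $N\geq1$ massless minimally coupled scalars, a physical particle always survives at the mass of the ghost unless there are bound states involving more than $N$ scalar and Faddeev-Popov fields. Finally, we construct and quantize a local Lagrangian for the minimal multiplet, and count the multipole states of every order in its Fock space.
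\end{abstract}

\newpage

\section{Introduction}

Terms quadratic in the curvature turn Einstein's gravity into a renormalizable theory \cite{Stelle}. The resulting theory, \emph{quadratic gravity}, contains a massive spin-$2$ particle of negative norm. In perturbation theory this \emph{massive ghost} is a BRST singlet, and so it spoils the unitarity of the physical S-matrix.

Many remedies have been proposed, and a recent critical comparison is given in \cite{Strumia}. One that keeps the usual rules of the operator formalism is due to Kawasaki and Kimura \cite{Kawasaki}. If the BRST transform of the massive ghost creates a bound state, the ghost becomes a member of a quartet and leaves the physical spectrum.\footnote{The mechanism goes back to work on color confinement \cite{Kugo,KO}.} Oda \cite{OdaC,OdaM} has developed this idea by imposing the BRST and anti-BRST symmetries on a two-derivative Lagrangian for one spin-$2$ quartet. He finds that the ghost obeys a dipole equation, as in the Froissart model \cite{Froissart}, and that the Fock space is spanned by multipole states.

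The de Donder gauge, however, has a much larger symmetry, namely Nakanishi's \emph{choral symmetry} $IOSp(8|8)$ \cite{Nakanishi,NO}. Its presence in quadratic gravity is known \cite{OdaCan}, but to our knowledge it has not been imposed on the bound states. In this article we impose it. We find that the $20$ states of \cite{OdaC,OdaM} must be accompanied by others of exactly the same mass. The smallest completion compatible with unitarity has $48$ states, which form quartets of spins $0,1,1$ and $2$. For this multiplet the dipole equation follows without any ansatz for the Lagrangian. The same method gives a no-go theorem when massless scalars are present. We also obtain the full multipole decomposition of the Fock space, which was worked out in \cite{OdaM} for one and two particles.

As in \cite{Kawasaki,OdaC,OdaM}, the existence of the bound state is a hypothesis. Our assumptions on asymptotic fields are listed in Section 2, and the results are exact consequences of them.

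The article proceeds as follows. Section 2 reviews the symmetries and identifies unbroken charges. Section 3 classifies the multiplets and derives the dipole equation. Section 4 treats the obstruction caused by massless scalars. In Section 5 we construct and quantize the effective Lagrangian, and in Section 6 we analyze its Fock space. Section 7 contains our conclusions. Appendix A proves the algebra of the charges, Appendix B shows that a bound of Section 4 is sharp, and Appendix C couples the effective Lagrangian to gravity.

\section{Review of BRST formalism and choral symmetry}

With the signature $(-,+,+,+)$ and $\tilde g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$, the quantum Lagrangian in the de Donder gauge is
\begin{align}
{\cal L}_q&={\cal L}_c-\tilde g^{\mu\nu}\Big(\partial_\mu b_\nu+i\partial_\mu\bar c_\rho\,\partial_\nu c^\rho+\frac12\partial_\mu\phi_I\,\partial_\nu\phi_I\Big),\nonumber\\
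{\cal L}_c&=\sqrt{-g}\Big(\frac1{2\kappa^2}R-\alpha_CC_{\mu\nu\rho\sigma}^2+\alpha_RR^2\Big).
\label{Lq}
\end{align}
Here $b_\mu$ is the Nakanishi-Lautrup field, and $c^\mu,\bar c_\mu$ are the Hermitian Faddeev-Popov (FP) ghosts. We have included $N\geq0$ massless scalars $\phi_I$. The theory of \cite{OdaC,OdaM} has $N=0$.\footnote{We use only the fact that ${\cal L}_c$ is a scalar density built from tensors and independent of $b,c,\bar c,\phi$. The first-order form of \cite{OdaCan}, with its St\"uckelberg gauge fixing, has this property too. In that form, states are understood modulo the St\"uckelberg quartets.}

Let us collect the coordinates and these fields into $X=(x^\rho,b_\rho,\phi_I,c^\rho,\bar c_\rho)$ and define
\begin{equation}
X\cdot X'=b_\rho x'^\rho+x^\rho b'_\rho+\phi_I\phi'_I+i(\bar c_\rho c'^\rho+\bar c'_\rho c^\rho).
\label{dot}
\end{equation}
Then ${\cal L}_q={\cal L}_c-\frac12\tilde g^{\mu\nu}\partial_\mu X\cdot\partial_\nu X$, which exhibits the choral symmetry.\footnote{For $N=0$ see \cite{Nakanishi,NO,OdaCan}. An enlargement by further harmonic fields occurs in Weyl invariant gravity \cite{OdaW}. Rotations of commuting into anticommuting variables are familiar from \cite{PS}.}

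We write $\theta^A=(c^\mu,\bar c_\mu)$ for the eight FP ghosts, and $b_j=(b_\mu,\phi_I)$, where $j$ runs over the values of both $\mu$ and $I$. We also introduce matrices $\Omega^{AB}$ and $G_{jk}$ whose only non-zero entries are
\begin{equation}
\Omega^{c^\mu\bar c_\nu}=-\Omega^{\bar c_\nu c^\mu}=\delta^\mu_\nu,\qquad G_{IJ}=\delta_{IJ}.
\end{equation}
The product (\ref{dot}) is invariant under the odd transformations
\begin{equation}
d_j^Ax^\nu=\delta_j^\nu\theta^A,\qquad d_j^Ab_k=G_{jk}\theta^A,\qquad d_j^A\theta^B=i\Omega^{AB}b_j,
\label{d}
\end{equation}
which leave all other fields fixed. We compensate the change of $x^\nu$ by a Lie derivative, treating every component of $X$ as a scalar. This gives symmetries of the action with Hermitian charges $Q_j^A$:
\begin{equation}
[iQ_j^A,\Phi\}=d_j^A\Phi-L_\xi\Phi,\qquad \xi^\nu=\delta_j^\nu\theta^A.
\label{delta}
\end{equation}
The BRST charge is one combination of the $32$ charges $Q_\mu^A$,
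\begin{equation}
Q_B=\sum_\mu Q_\mu^{c^\mu}.
\label{QB}
\end{equation}
There is also an $Sp(8)$ symmetry which acts on the FP ghosts only:
\begin{equation}
[iS^{AB},\theta^C]=\Omega^{BC}\theta^A+\Omega^{AC}\theta^B.
\label{S}
\end{equation}
It contains the ghost number $-i\sum_\mu S^{c^\mu\bar c_\mu}$. The charges $Q_j^C$ transform under it like $\theta^C$. As shown in Appendix A, they obey
\begin{equation}
\{Q_j^A,Q_k^B\}=G_{jk}S^{AB}+\Omega^{AB}Z_{jk},\qquad Z_{jk}=-Z_{kj}.
\label{alg}
\end{equation}

We now make two assumptions.
\begin{itemize}
\item[(i)] The Poincar\'e symmetry, the BRST symmetry, the ghost number and the reflections $\phi_I\to-\phi_I$ are unbroken. The theory is described by asymptotic fields, finitely many for each mass, and unbroken charges act linearly on them.
\item[(ii)] There are no massless bound states.
\end{itemize}
The first is the standard framework of the quartet mechanism \cite{KO}, in which infrared problems are disregarded. For $N=0$ both hold in the scenario of \cite{OdaC,OdaM}, whose only bound states are massive.

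These assumptions imply that all the charges in (\ref{alg}) are unbroken. By the Goldstone theorem, which is valid with an indefinite metric \cite{KO,NO}, a broken internal charge requires a massless asymptotic field with the quantum numbers of its current. The charges $S^{c^\mu c^\nu}$ and $S^{\bar c_\mu\bar c_\nu}$ have ghost number $\pm2$. The charges $Q_I^A$ have ghost number $\pm1$ and are odd under a reflection. No elementary field has these quantum numbers, so by (ii) these charges are unbroken. The commutators of $S^{c^\mu c^\nu}$ with $S^{\bar c_\rho\bar c_\sigma}$ give the rest of $sp(8)$. Finally,
\begin{equation}
Q_\mu^{c^\nu}=-[iS^{c^\nu\bar c_\mu},Q_B],\qquad
Q_\mu^{\bar c_\nu}=-\frac12[iS^{\bar c_\nu\bar c_\nu},Q_\mu^{c^\nu}]\quad(\text{no sum}),
\end{equation}
so the $Q_\mu^A$, and with them the $Z_{jk}$, are unbroken as well.

By a \emph{level} $V$ we mean the space of one-particle states at rest on which the Hamiltonian $H$ has the generalized eigenvalue $M\neq0$. If $M$ is not real, we include the states belonging to $M^*$. After the momentum delta function is removed, $V$ is a finite-dimensional space with a non-degenerate inner product, and it carries a representation of (\ref{alg}). The classes of the cohomology $\ker Q_B/{\rm im}\,Q_B$ in $V$ are the \emph{BRST singlets}.

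The rotation of the indices of $c^\mu$ and $\bar c_\mu$ belongs to $Sp(8)$. Subtracting its generator from the angular momentum $\vec J$, we obtain an angular momentum $\vec J'$ which commutes with $Sp(8)$. Under $\vec J'$ only the index $\mu$ of $Q_\mu^A$ is rotated, as spin $0\oplus1$. On $Sp(8)$-invariant states $\vec J'=\vec J$.

To close this section, let us recall the condition needed for unitarity:
\begin{equation}
\langle v|v\rangle\geq0\qquad\text{for all }v\in V\text{ with }Q_Bv=0.
\label{pos}
\end{equation}
Under (\ref{pos}), the Schwarz inequality puts every null vector of $\ker Q_B$ into $(\ker Q_B)^\perp={\rm im}\,Q_B$. The cohomology is therefore positive definite. Since a state of definite non-zero ghost number is null, all BRST singlets then have ghost number zero.

\section{Confinement multiplets and dipole equation}

Let us first consider a level in which only the ghost numbers $0$ and $\pm1$ occur, as in \cite{OdaC,OdaM}. The irreducible representation of $sp(8)$ with highest weight $(l_1,\dots,l_4)$ contains the ghost number $l_1+\dots+l_4$. Hence only the trivial and the eight-dimensional representations can appear:
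\begin{equation}
V=V_0\oplus(U\otimes\mathbb C^8).
\end{equation}
Here $V_0$ consists of $Sp(8)$-invariant states, $U$ is a representation of $\vec J'$, and the basis $e^A$ of $\mathbb C^8$ transforms like $\theta^A$.

By Schur's lemma, the inner product and the supercharges have the form
\begin{align}
\langle u\otimes e^A|u'\otimes e^B\rangle&=-i\Omega^{AB}(u,u'),\label{form}\\
Q_j^Aw&=-i\,\alpha_jw\otimes e^A\qquad(w\in V_0),\label{alpha}\\
Q_j^A(u\otimes e^B)&=\Omega^{AB}\beta_ju.\label{beta}
\end{align}
In these equations $(\ ,\ )$ is a non-degenerate Hermitian form on $U$, and $\alpha_j:V_0\to U$ and $\beta_j:U\to V_0$ are linear maps. The Hermiticity of $Q_j^A$ reads
\begin{equation}
(\alpha_jw,u)=\langle w|\beta_ju\rangle.
\label{adj}
\end{equation}

Applying (\ref{alg}) to $u\otimes e^C$ and multiplying by $i$, we obtain
\begin{align}
&\Omega^{BC}(\alpha_j\beta_k-G_{jk})u\otimes e^A+\Omega^{AC}(\alpha_k\beta_j-G_{jk})u\otimes e^B\nonumber\\
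&\qquad=i\Omega^{AB}Z_{jk}(u\otimes e^C).
\end{align}
We choose $(A,B,C)=(c^1,c^0,\bar c_0)$, for which $\Omega^{AB}=\Omega^{AC}=0$ and $\Omega^{BC}=1$. Together with (\ref{adj}), this gives the key relations
\begin{equation}
\alpha_j\beta_k=G_{jk},\qquad\langle\beta_ju|\beta_ku'\rangle=G_{jk}(u,u').
\label{key}
\end{equation}
Thus ${\cal X}=\sum_I\beta_IU$ is a non-degenerate subspace of dimension $N\dim U$, while ${\cal D}=\sum_\mu\beta_\mu U$ is null and orthogonal to ${\cal X}$.

Next, suppose that there is no BRST singlet of ghost number $-1$, as (\ref{pos}) requires. From (\ref{QB}) and (\ref{beta}) we have $Q_B(u\otimes e^{\bar c_\mu})=\beta_\mu u$. There are no states of ghost number $-2$, so the map $(u^\mu)\mapsto\beta_\mu u^\mu$ is injective and $\dim{\cal D}=4\dim U$.

We can now construct the BRST parents. Let $W$ be the orthogonal complement of ${\cal X}$ in $V_0$. Choose a rotation-invariant complement ${\cal Y}'$ of ${\cal D}^\perp\cap W$ in $W$. The pairing between ${\cal Y}'$ and ${\cal D}$ is non-degenerate. Hence there is a unique map $t:{\cal Y}'\to{\cal D}$ with $\langle w|tw'\rangle=\langle w|w'\rangle$ for $w,w'\in{\cal Y}'$. The space ${\cal Y}=(1-\frac12t){\cal Y}'$ is null, rotation invariant and dual to ${\cal D}$. Define $y^\mu u\in{\cal Y}$ by
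\begin{equation}
\langle y^\mu u|\beta_ju'\rangle=\delta_j^\mu(u,u'),
\end{equation}
so that $\alpha_jy^\mu=\delta_j^\mu$ by (\ref{adj}). Eq.~(\ref{adj}) also shows that all $\alpha_j$ vanish on the orthogonal complement $V_{\rm inv}$ of ${\cal X}\oplus{\cal D}\oplus{\cal Y}$ in $V_0$. On the remaining states we have found
\begin{align}
iQ_j^A\,y^\nu u&=\delta_j^\nu\,u\otimes e^A,\qquad iQ_j^A\,\beta_ku=G_{jk}\,u\otimes e^A,\nonumber\\
iQ_j^A(u\otimes e^B)&=i\Omega^{AB}\beta_ju.
\label{mult}
\end{align}
This is precisely the transformation law (\ref{d}) of $X$. We denote that $(16+N)$-dimensional representation by ${\cal E}$, and call $U\otimes{\cal E}$ a \emph{choral multiplet}.

\begin{result}
A level with ghost numbers $0,\pm1$ which satisfies (\ref{pos}) is, as a representation of (\ref{alg}) and of the rotations, an orthogonal sum
\begin{equation}
V=V_{\rm inv}\oplus(U\otimes{\cal E}),
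\end{equation}
where all $Q_j^A$ vanish on $V_{\rm inv}$. Its quartets carry the spins contained in $(0\oplus1)\otimes U$, and its BRST singlets are $V_{\rm inv}\oplus{\cal X}$.
\end{result}

Let us now turn to the level of the massive ghost, allowing arbitrary ghost numbers. The field $\psi_{\mu\nu}$ of the massive ghost contains no FP ghosts. Its five states at rest therefore span an $Sp(8)$-invariant spin-$2$ space $\Psi\subset V$ on which $Sp(8)$ acts trivially. The confinement hypothesis of \cite{Kawasaki,OdaC,OdaM} is
\begin{equation}
Q_B\Psi\neq0.
\label{conf}
\end{equation}

Let $U\otimes\mathbb C^8$ be the sum of all eight-dimensional irreducible representations of $sp(8)$ in $V$. For $w\in\Psi$, Eq.~(\ref{alpha}) still holds by Schur's lemma. By (\ref{QB}) and (\ref{conf}), the $\alpha_\mu$ define a non-zero map
\begin{equation}
(0\oplus1)\otimes2=1\oplus2\oplus2\oplus3\ \longrightarrow\ U
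\end{equation}
which commutes with $\vec J'$. So $U$ contains spin $1$, $2$ or $3$, and there are at least $3\times8=24$ states of ghost number $\pm1$.

Split $V$ according to the parity of the ghost number. If (\ref{pos}) holds, the Euler characteristic $\dim V_{\rm even}-\dim V_{\rm odd}$ equals the number of BRST singlets. Hence
\begin{equation}
\dim V\geq2\dim V_{\rm odd}\geq48.
\end{equation}
If $\dim V=48$, then $U$ has spin $1$, $V_{\rm odd}=U\otimes\mathbb C^8$ and $\dim V_{\rm even}=24$. The fundamental representations of $sp(8)$ have dimensions $8,27,48,42$, and the symmetric square of the first has dimension $36$. Weyl's dimension formula increases with each Dynkin label, so only the irreducible representations of dimensions $1$ and $8$ lie below $27$. Consequently $Sp(8)$ acts trivially on $V_{\rm even}$, and Result 1 applies. It gives $48=\dim V_{\rm inv}+3(16+N)$, that is, $V_{\rm inv}=0$ and $N=0$.

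\begin{result}
If the massive ghost is confined in the sense of (\ref{conf}), its level has at least $24$ states of ghost number $\pm1$. If (\ref{pos}) also holds, the level has at least $48$ states. Equality occurs only for $N=0$ and the choral multiplet with $U$ of spin $1$. This multiplet is unique up to the overall sign of the inner product, and consists of quartets of spins $0,1,1$ and $2$.
\end{result}

The quartet of \cite{OdaC,OdaM} has only $10$ states of ghost number $\pm1$. It therefore cannot be a complete level, even if unitarity is not demanded. For $N=0$ there are two other choral multiplets with irreducible $U$ which contain a spin-$2$ quartet. They have $80$ states (spins $1,2,2,3$) and $112$ states (spins $2,3,3,4$).

Finally, let us determine the Hamiltonian on a level $V=U\otimes{\cal E}$ with irreducible $U$. Since $H$ commutes with $Sp(8)$ and $\vec J'$, it is a number on $U\otimes\mathbb C^8$. This number is real, because $H$ is Hermitian and (\ref{form}) is non-degenerate, and it equals $M$. From $[H,Q_j^A]=0$ we obtain
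\begin{equation}
H\beta_j=M\beta_j,\qquad\alpha_jH=M\alpha_j.
\end{equation}
The first equation says that $H-M$ vanishes on ${\cal X}\oplus{\cal D}$. The second says that it maps ${\cal Y}$ into $\bigcap_j\ker\alpha_j={\cal D}$. Therefore $(H-M)^2=0$. Since $-P^2=H^2$ at rest, the Lorentz-invariant statement is
\begin{equation}
-P^2=M^2+\Lambda,\qquad\Lambda^2=0.
\label{mass}
\end{equation}
Conversely, Eq.~(\ref{mult}) shows that any map ${\cal Y}\to{\cal D}$, extended by zero, commutes with all $Q_j^A$. Thus $\langle w|\Lambda w'\rangle$ can be any rotation-invariant Hermitian form on ${\cal Y}$. For ${\cal Y}=0\oplus1\oplus1\oplus2$ such a form has $1+4+1$ real parameters.

\begin{result}
If a level is a choral multiplet with irreducible $U$, its mass is real. The BRST parents of ghost number zero obey the dipole equation $(\Box-M^2)^2y=0$, and all other members obey the Klein-Gordon equation. For the $48$-state multiplet, the allowed operators $\Lambda$ form a real vector space of dimension six.
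\end{result}

No restriction on the number of derivatives has entered here. Note also that the symmetry allows $\Lambda=0$, in which case the double pole is absent.

\section{Obstruction from massless scalar fields}

In this section we take $N\geq1$ and ask whether a level can be removed completely from the physical spectrum.

For ghost numbers $0,\pm1$ the answer follows from (\ref{key}), which was derived without (\ref{pos}). If $U=0$, the whole level consists of BRST singlets. If $U\neq0$, the states of ${\cal X}$ are BRST invariant, since $\alpha_\mu\beta_I=0$. No non-zero state of ${\cal X}$ is exact, because ${\cal X}$ is non-degenerate and exact states are orthogonal to $\ker Q_B$. So a bound state with an FP ghost has physical partners in which the FP ghost is replaced by $\phi_I$.

To allow arbitrary ghost numbers, we decompose the level under the $N$ reflections:
\begin{equation}
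V=\bigoplus_\sigma V^\sigma,\qquad\sigma=(\sigma_1,\dots,\sigma_N)\in\{+,-\}^N.
\end{equation}
The operators $H$, $Q_B$ and $S^{AB}$ preserve each sector, whereas $Q_I^A$ reverses $\sigma_I$. Eq.~(\ref{alg}) gives $\{Q_I^A,Q_I^B\}=S^{AB}$ for each fixed $I$. It follows that
\begin{equation}
Q_I^AV^\sigma=0\ \text{ for one }I\text{ and all }A\quad\Longrightarrow\quad S^{AB}V^\sigma=0.
\label{flip}
\end{equation}

We say that $V$ has \emph{degree at most $N$} if it is spanned by the one-particle components of states ${\cal O}|0\rangle$, where each ${\cal O}$ is a monomial with at most $N$ factors taken from $\phi_I,c^\mu,\bar c_\mu$. Derivatives and all other fields may occur without restriction.

Suppose that this is the case, and choose a non-zero sector $V^\sigma$ with the largest number of minus signs. If some $\sigma_I$ is $+$, then $Q_I^AV^\sigma=0$ by maximality, so $V^\sigma$ has ghost number zero by (\ref{flip}). If all signs are $-$, each relevant monomial must contain every $\phi_I$. It then contains no FP ghost, and $V^\sigma$ again has ghost number zero. In both cases $Q_B$ vanishes on $V^\sigma$. Since $Q_B$ preserves the sectors, $V^\sigma$ consists of BRST singlets.

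Suppose instead that $V\neq0$ has no BRST singlets. Then $Q_B$ is non-zero on every non-zero sector, so the sector contains states of odd ghost number. There are at least $8$ of these by $Sp(8)$ symmetry, and equally many even states because the Euler characteristic vanishes. By (\ref{flip}), reversing any one sign leads to another non-zero sector. All $2^N$ sectors are therefore non-zero.

Lastly, $H$ is Hermitian on the cohomology, which is positive definite under (\ref{pos}). A level with BRST singlets can thus satisfy (\ref{pos}) only if $M$ is real.

\begin{result}
Let $N\geq1$. A non-zero level contains BRST singlets if it has only the ghost numbers $0,\pm1$, or if it has degree at most $N$. If the mass of such a level is not real, the condition (\ref{pos}) is violated. A non-zero level without BRST singlets has at least $2^{N+4}$ states.
\end{result}

Appendix B shows that the algebra allows no better bound on the degree. The case of non-real mass is relevant because radiative corrections move the pole of a ghost above threshold to a complex-conjugate pair on the first sheet \cite{KuboKugo,Buoninfante,Strumia}.

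For real mass and ghost numbers $0,\pm1$, Eqs.~(\ref{form}) and (\ref{key}) show that a single form $(\ ,\ )$ fixes both the residue of the FP bound state and the norm of its physical partners. Unitarity requires this form to be positive, although a free pair made of the massive ghost and a scalar has negative norm. We do not exclude such a change of sign.

\section{Effective Lagrangian and its manifestly covariant quantization}

We now realize the choral multiplet with $U$ of spin $1$ by local fields. This will show that the bound of Result 2 is attained. Let us introduce one massive vector field for each component of $X$,
\begin{equation}
Y_\mu=(y_\mu{}^\rho,\ \beta_{\mu\rho},\ \chi_{\mu I},\ \gamma_\mu{}^\rho,\ \bar\gamma_{\mu\rho}),
\end{equation}
and the Proca operator ${\cal P}^{\mu\nu}=\eta^{\mu\nu}(\Box-M^2)-\partial^\mu\partial^\nu$. Our effective Lagrangian is
\begin{align}
{\cal L}_{eff}&=\frac\epsilon2\big(Y_\mu\cdot{\cal P}^{\mu\nu}Y_\nu-\lambda\beta_{\mu\rho}\beta^{\mu\rho}\big)\nonumber\\
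&=\epsilon\Big(\beta_{\mu\rho}{\cal P}^{\mu\nu}y_\nu{}^\rho+i\bar\gamma_{\mu\rho}{\cal P}^{\mu\nu}\gamma_\nu{}^\rho+\frac12\chi_{\mu I}{\cal P}^{\mu\nu}\chi_{\nu I}-\frac\lambda2\beta_{\mu\rho}\beta^{\mu\rho}\Big),
\label{Leff}
\end{align}
where a total derivative has been dropped. The constant $\lambda$ is real, and $\epsilon=\pm1$ is the sign of the form on $U$.

Let (\ref{d}) and (\ref{S}) act on $Y_\mu$ as they do on $X$. The first term of the first line is invariant because (\ref{dot}) is, and the second because $d_j^Ab_\rho=0$. In particular, the non-zero BRST transformations are
\begin{equation}
\delta_By_\mu{}^\rho=\gamma_\mu{}^\rho,\qquad\delta_B\bar\gamma_{\mu\rho}=i\beta_{\mu\rho}.
\end{equation}

The field equations are ${\cal P}y=\lambda\beta$ and ${\cal P}\beta={\cal P}\chi={\cal P}\gamma={\cal P}\bar\gamma=0$. Since $\partial_\mu{\cal P}^{\mu\nu}=-M^2\partial^\nu$, they are equivalent to
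\begin{align}
&\partial^\mu Y_\mu=0,\qquad(\Box-M^2)y_{\mu\rho}=\lambda\beta_{\mu\rho},\nonumber\\
&(\Box-M^2)(\beta,\chi,\gamma,\bar\gamma)=0.
\label{eom}
\end{align}
There are thus $3(16+N)$ states at each momentum. For $\lambda\neq0$ the operator $\Lambda$ in (\ref{mass}) has rank $12$.

The four-dimensional (anti)commutators of a quadratic Lagrangian are given by the difference between the retarded and advanced inverses of its kinetic operator \cite{Peierls}. For the Proca operator, this rule replaces ${\cal P}^{-1}$ by $i\Delta_{\mu\nu}$, where
\begin{align}
\Delta_{\mu\nu}(x)&=\Big(\eta_{\mu\nu}-\frac{\partial_\mu\partial_\nu}{M^2}\Big)\Delta(x),\nonumber\\
\Delta(x)&=\frac{-i}{(2\pi)^3}\int d^4k\,{\rm sgn}(k^0)\,\delta(k^2+M^2)e^{ikx}.
\end{align}
In the $(y,\beta)$ sector we use
\begin{equation}
\begin{pmatrix}0&{\cal P}\\{\cal P}&-\lambda\end{pmatrix}^{-1}
=\begin{pmatrix}\lambda{\cal P}^{-2}&{\cal P}^{-1}\\{\cal P}^{-1}&0\end{pmatrix},
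\qquad{\cal P}^{-2}=\frac{\partial{\cal P}^{-1}}{\partial M^2}.
\end{equation}
The non-zero (anti)commutators are then
\begin{align}
[y_{\mu\rho}(x),\beta_{\nu\sigma}(0)]&=i\epsilon\,\eta_{\rho\sigma}\Delta_{\mu\nu}(x),\nonumber\\
[y_{\mu\rho}(x),y_{\nu\sigma}(0)]&=i\epsilon\lambda\,\eta_{\rho\sigma}\frac{\partial}{\partial M^2}\Delta_{\mu\nu}(x),\nonumber\\
\{\gamma_{\mu\rho}(x),\bar\gamma_{\nu\sigma}(0)\}&=\epsilon\,\eta_{\rho\sigma}\Delta_{\mu\nu}(x),\nonumber\\
[\chi_{\mu I}(x),\chi_{\nu J}(0)]&=i\epsilon\,\delta_{IJ}\Delta_{\mu\nu}(x).
\end{align}
They are consistent with all of (\ref{eom}), as one sees by differentiating $\partial^\mu\Delta_{\mu\nu}=0$ and $(\Box-M^2)\Delta_{\mu\nu}=0$ with respect to $M^2$.

It remains to locate the massive ghost. On solutions of the dipole equation we have $\Box(2M^2-\Box)=M^4$. On such fields the transverse and spin-$2$ projectors are therefore the local operators
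\begin{align}
\pi_{\mu\nu}&=\eta_{\mu\nu}-\frac{2M^2-\Box}{M^4}\partial_\mu\partial_\nu,\nonumber\\
\Pi_{\mu\nu\rho\sigma}&=\frac12(\pi_{\mu\rho}\pi_{\nu\sigma}+\pi_{\mu\sigma}\pi_{\nu\rho})-\frac13\pi_{\mu\nu}\pi_{\rho\sigma}.
\end{align}
The fields $\psi=\Pi y$, $\Pi\beta$, $\Pi\gamma$ and $-i\Pi\bar\gamma$ are symmetric, transverse and traceless. They obey exactly the field equations and BRST transformations of \cite{OdaM}. That quartet is thus the spin-$2$ part of (\ref{Leff}), and for $N=0$ the other $28$ states restore the unbroken choral symmetry. The transverse and traceless conditions, which were imposed by hand in \cite{OdaM}, now follow from the field equations.

\section{Fock space}

We treat the Fock space in a way that covers every multiplet of Result 3, as well as the model of \cite{OdaM}. By (\ref{mass}), the one-particle Hamiltonian at momentum $\vec p$ is
\begin{equation}
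H=\omega_p+\frac{\Lambda}{2\omega_p},\qquad\omega_p=\sqrt{\vec p\,^2+M^2}.
\end{equation}
Let $r$ be the rank of $\Lambda$. The one-particle space has a basis made of $r$ bosonic pairs $(w,\Lambda w/2\omega_p)$, together with $n_B$ further bosonic states and $n_F$ fermionic states annihilated by $\Lambda$. For $\lambda\neq0$, the Lagrangian (\ref{Leff}) has $(r,n_B,n_F)=(12,3N,24)$, and the single spin-$2$ quartet has $(5,0,10)$.

We use box normalization, so that momenta may coincide. Let ${\cal F}$ be the finite-dimensional sector with $n_k$ particles at each of the distinct momenta $\vec p_k$. Put $n=\sum_kn_k$ and $E=\sum_kn_k\omega_{p_k}$.

A state $\xi$ is an \emph{$m$-th multipole state} if \cite{NakanishiH}
\begin{equation}
(H-E)^m\xi=0,\qquad\langle\xi|(H-E)^{m-1}\xi\rangle\neq0.
\label{multipole}
\end{equation}
These conditions imply that $\xi$ is not in the range of $H-E$. The states $(H-E)^l\xi$ span a Jordan block of size $m$ on which the inner product is non-degenerate. If $m$ is the order of nilpotency of $H-E$, such a $\xi$ exists, because $(H-E)^{m-1}$ is Hermitian and non-zero. Splitting off its block and repeating, we write ${\cal F}$ as an orthogonal sum of blocks generated by multipole states. Let $\nu_m$ be the number of blocks of size $m$.

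To compute $\nu_m$, regard each pair $(w,\Lambda w/2\omega_p)$ as an $sl(2)$ doublet with weights $(-1,+1)$, and the other basis states as $sl(2)$ singlets.\footnote{For a single degenerate Pais-Uhlenbeck oscillator, the Jordan form is given in \cite{Bolonek} and an $su(2)$ description in \cite{Fring}. We use the same idea for many modes.} Then ${\cal F}$ is a representation of $sl(2)$ whose raising operator is exactly $H-E$. Its character is
\begin{equation}
\sum_la_lq^l=\prod_k\,[t^{n_k}]\,\frac{(1+t)^{n_F}}{(1-t)^{n_B}(1-qt)^r(1-t/q)^r},
\label{char}
\end{equation}
where $[t^{n_k}]$ denotes the coefficient of $t^{n_k}$. An irreducible representation of dimension $m$ is one Jordan block, with weights $m-1,m-3,\dots,1-m$. Hence
\begin{equation}
\nu_m=a_{m-1}-a_{m+1}.
\label{nu}
\end{equation}
If all $n_k=1$, $n_B=0$ and $n_F=2r$, the character is $r^n(q^{1/2}+q^{-1/2})^{2n}$, so that
\begin{equation}
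\nu_m=r^n\left[\binom{2n}{n+m-1}-\binom{2n}{n+m+1}\right].
\end{equation}
For example, two particles of the $48$-state multiplet with different momenta give $720$ simple pole, $576$ dipole and $144$ tripole blocks. These account for all $48^2$ states.

For $r>0$ the highest weight in (\ref{char}) is $n$, so the highest order is $n+1$. To exhibit a state of this order, let $A_k^\dagger$ create a bosonic state $w_k$ of momentum $\vec p_k$ with $\langle w_k|\Lambda w_k\rangle\neq0$. For $\xi=\prod_k(A_k^\dagger)^{n_k}|0\rangle$, the Leibniz rule and $\Lambda^2=0$ give
\begin{equation}
\langle\xi|(H-E)^n\xi\rangle=n!\prod_kn_k!\left(\frac{\langle w_k|\Lambda w_k\rangle}{2\omega_{p_k}}\right)^{n_k}\neq0.
\end{equation}

In \cite{OdaM} a Lorentz-invariant description of the multipole order was available only for one particle. It extends to every $n$. With $s=E^2-(\sum_kn_k\vec p_k)^2$, we have on ${\cal F}$
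\begin{equation}
-P^2-s=(H-E)(H+E).
\end{equation}
For $n\geq1$ the second factor is invertible and commutes with the first. The powers of $-P^2-s$ and of $H-E$ therefore have equal ranks.

Finally, let us impose the physical state condition on the Fock space of a choral multiplet. Define a one-particle operator $K$ by
\begin{equation}
K(u\otimes e^{c^\mu})=iy^\mu u,\qquad K\beta_\mu u=u\otimes e^{\bar c_\mu},
\end{equation}
and by zero on the other states in (\ref{mult}). Then $\{Q_B,K\}$ is the projector onto the quartets, and $\Lambda=\{Q_B,\Lambda K\}$. After second quantization, both $H-E$ and the number of quartet particles are anticommutators with $Q_B$. Hence $(H-E)\xi$ is BRST exact whenever $Q_B\xi=0$, and the second condition in (\ref{multipole}) fails for $m\geq2$. As in \cite{KO}, a physical state with a non-zero number of quartet particles is itself exact.

\begin{result}
In every sector of the Fock space, the number of multipole blocks of order $m$ is given by (\ref{char}) and (\ref{nu}). The invariant operator $-P^2$ has the same Jordan block sizes as $H$. For $\Lambda\neq0$, the highest order among $n$-particle states is exactly $n+1$. No physical state is a multipole state of order $m\geq2$, and the quartets decouple for every $\Lambda$, including $\Lambda=0$.
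\end{result}

\section{Conclusions}

We have studied the quartet mechanism for the massive ghost with the unbroken choral symmetry taken into account. In pure quadratic gravity a confined spin-$2$ ghost cannot be alone at its mass, and unitarity requires at least $48$ states. The minimal multiplet is unique, has a real mass and obeys the dipole equation. It is realized by the Lagrangian (\ref{Leff}), which contains the model of \cite{OdaM} as its spin-$2$ part. Its multipole states arise from a BRST-exact term in the Hamiltonian, so they accompany confinement without being needed for it.

With one or more massless minimally coupled scalars, bound states of ghost number $\pm1$ can no longer remove the whole level. They bring physical partners of the same mass, and these violate unitarity if the mass is complex or the residue has the wrong sign.

These results concern the de Donder gauge and rest on assumptions (i) and (ii). They could be evaded by spontaneous breaking of $Sp(8)$, which would require massless bound states of ghost number $\pm2$.

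Whether the massive bound states actually form remains open. A dynamical calculation, for instance with the ladder methods of \cite{OdaB1,OdaB2}, should look for an $Sp(8)$ octet with $\vec J'$-spin $1$, $2$ or $3$. It must then reproduce the degeneracies found in Section 3.

\appendix
\section*{Appendix}

\section{Proof of the choral algebra}

From (\ref{d}) we have
\begin{equation}
d_j^A(i\bar c_\rho c^\rho)=-b_j\big(\Omega^{A\bar c_\rho}c^\rho-\Omega^{Ac^\rho}\bar c_\rho\big)=-b_j\theta^A,
\end{equation}
while $d_j^A(b_\rho x^\rho+\frac12\phi_I\phi_I)=b_j\theta^A$. Hence $X\cdot X$ is invariant, and by polarization so is (\ref{dot}). If the $x^\rho$ are regarded as four scalar fields, ${\cal L}_q$ is a scalar density invariant under $d_j^A$. The transformation (\ref{delta}) then changes it by a total derivative and leaves $x^\rho$ fixed.

A direct calculation gives
\begin{align}
\{d_j^A,d_k^B\}\theta^C&=iG_{jk}(\Omega^{BC}\theta^A+\Omega^{AC}\theta^B),\nonumber\\
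\{d_j^A,d_k^B\}b_l&=i\Omega^{AB}(G_{kl}b_j-G_{jl}b_k),\nonumber\\
\{d_j^A,d_k^B\}x^\nu&=i\Omega^{AB}(\delta_k^\nu b_j-\delta_j^\nu b_k).
\label{dd}
\end{align}

The Lie derivative does not change this algebra. To see this, let $d$ and $d'$ be two linear transformations of $X$, made even by Grassmann parameters if necessary. Put $\xi=dx$ and $\delta=d-L_\xi$, and similarly for $d'$. Since $\delta'\xi^\nu=d'\xi^\nu-\xi'^\rho\partial_\rho\xi^\nu$, we find
\begin{equation}
[\delta',\delta]\Phi=[d',d]\Phi-L_{[d',d]x}\Phi+L_{[\xi',\xi]}\Phi+[L_\xi,L_{\xi'}]\Phi.
\end{equation}
The last two terms cancel, so $d\mapsto\delta$ preserves brackets. Eq.~(\ref{dd}) now gives (\ref{alg}), where $iZ_{jk}$ generates the transformation in the parentheses of its last two lines.

\section{A multiplet without BRST singlets for every $N$}

Consider the graded antisymmetric power $\bigwedge^{N+1}{\cal E}$. The graded antisymmetrizer on ${\cal E}^{\otimes(N+1)}$ is a Hermitian projector which commutes with all charges. Its image is thus a representation of (\ref{alg}) with a non-degenerate inner product. Its states are tensors with at most $N+1$ indices of the types $\phi_I,c^\mu,\bar c_\mu$, and so they transform like operators of degree at most $N+1$.

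The cohomology of ${\cal E}$ is the bosonic space $\mathbb C^N$. By the K\"unneth formula, that of $\bigwedge^{N+1}{\cal E}$ is
\begin{equation}
\textstyle\bigwedge^{N+1}\mathbb C^N=0.
\end{equation}
The same holds after taking the tensor product with any spin. Hence the symmetry algebra does not allow the degree $N$ in Result 4 to be replaced by $N+1$.

\section{Generally covariant extension of the effective Lagrangian}

The main text used only unbroken charges. Here we show that (\ref{Leff}) is also compatible with general covariance and with the broken part of the choral symmetry. Treat each of the $16+N$ components of $Y_\mu$ as a covariant vector, and define
\begin{equation}
F_{\mu\nu}=\partial_\mu Y_\nu-\partial_\nu Y_\mu,\qquad T_{\mu\nu}=Y_\mu\cdot\partial_\nu X.
\end{equation}
With the indices $\mu,\nu$ raised by $g^{\mu\nu}$, the Lagrangian
\begin{equation}
{\cal L}_Y=-\epsilon\sqrt{-g}\Big(\frac14F_{\mu\nu}\cdot F^{\mu\nu}+\frac{M^2}2Y_\mu\cdot Y^\mu+\frac\lambda2T_{\mu\nu}T^{\mu\nu}\Big)
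\end{equation}
is a scalar density. It is invariant under constant shifts of $X$, and under every simultaneous linear transformation of $X$ and $Y_\mu$ that preserves (\ref{dot}). By the argument of Appendix A, its action has the full $IOSp(8+N|8)$ symmetry. Since $\partial_\nu x^\rho=\delta_\nu^\rho$, we have $T_{\mu\nu}=\beta_{\mu\nu}$ up to terms quadratic in the fields. The quadratic part of ${\cal L}_Y$ around flat space is therefore (\ref{Leff}).

\end{document}
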